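\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\clu}{\mathcal{C}}
\newcommand{\soup}{\mathcal{L}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\veps}{\varepsilon}
\newcommand{\Mbar}{\overline{M}}

\begin{document}

\title{Loop percolation in four dimensions:\\ the exact logarithmic correction}
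\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the clusters of the random walk loop soup of intensity $\alpha$ on $\Z^4$. Chang and Sapozhnikov showed that the probability that the cluster of the origin reaches distance $R$ exceeds the contribution $R^{-2}$ of a single loop by at least a power of $\ln R$. Neither the value nor the existence of the logarithmic exponent was known. Our main result is that this probability is asymptotic to a constant multiple of
\[ R^{-2}\,(\ln R)^{\alpha/(2-\alpha)} \]
for every $\alpha$ below a positive threshold $\alpha_*$. The same expression is a lower bound for all $\alpha<2$, while for $\alpha>2$ the correction is at least a power of $R$. If we delete the loops shorter than $L$, then $\alpha_*$ tends to $2$ as $L\to\infty$. The proof turns the recursive fattening that R\'ath and Rokob used for worm percolation into an asymptotically exact recursion.
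\end{abstract}

\tableofcontents

\section{Introduction}

In Bernoulli percolation the radius of a subcritical cluster has an exponential tail. Models built from a Poisson cloud of objects with heavy-tailed sizes behave differently, since one large object can join the origin to a distant point. For such a model one asks whether a single large object is the cheapest way to travel far, or whether it pays to climb a chain of objects of increasing size.

The goal of this paper is to answer this question precisely for the random walk loop soup on $\Z^4$. Dimension four is the borderline case: climbing gains only a constant factor in higher dimensions, and it gains a power of the distance in dimension three.

In Section \ref{ss_model} we define the model and in Section \ref{ss_results} we state our results. In Section \ref{ss_lit} we compare them with earlier work. Section \ref{ss_methods} explains where the exponent comes from, Section \ref{ss_conj} contains some conjectures and Section \ref{ss_structure} describes the remaining sections.

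\subsection{Loop percolation}\label{ss_model}

Let $(X_t)_{t\ge0}$ be the continuous-time simple random walk on $\Z^4$ with jump rate one, and let $P_x$ be its law when it starts from $x$. The default starting point is the origin $o$. We write $X[s,t]$ for the set of sites visited during $[s,t]$ and, borrowing a word from \cite{RR}, we call $X[0,t]$ a \emph{worm} of duration $t$.

\begin{definition}[Loop soup]\label{def_soup}
For $\sigma>0$ define a measure $\lambda_\sigma$ on the finite sets $\gamma\subset\Z^4$ with $|\gamma|\ge2$ by
\[ \lambda_\sigma(\{\gamma\}):=\sigma^{-1}P_o\big(X_\sigma=o,\ X[0,\sigma]=\gamma\big). \]
A \emph{loop} is a pair consisting of a duration and a finite set, called its trace. Let $\mu$ be the image of $\mathrm{d}\sigma\,\lambda_\sigma(\mathrm{d}\gamma)$ times counting measure on $x\in\Z^4$ under $(\sigma,\gamma,x)\mapsto(\sigma,x+\gamma)$. Given $\alpha>0$ and $L\ge0$, the \emph{$(\alpha,L)$-soup} is the Poisson point process of loops with intensity $\alpha\mathbf 1[\sigma>L]\,\mu$.
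\end{definition}

Two distinct sites are in the same \emph{cluster} if they are joined by a chain of loops in which consecutive traces intersect. A site that lies on no loop is a cluster by itself. The \emph{one-arm probability} is
\[ \pi_{\alpha,L}(R):=\prob\big(\text{the cluster of $o$ contains a site of Euclidean norm greater than $R$}\big). \]

Since $\int_0^\infty\sigma^{-1}e^{-\sigma}\sigma^n/n!\dd\sigma=1/n$, a based loop with $n$ steps has weight $\frac1n8^{-n}$. Thus $L=0$ is the loop percolation model of \cite{LL,CS}, with the same normalization of $\alpha$. This is the case of main interest. The parameter $L$ allows us to separate the effect of long loops from that of short ones.

\subsection{The logarithmic exponent}\label{ss_results}

Two independent worms of duration $s$ that start at distance $\sqrt s$ in $\Z^4$ are unlikely to meet. Our main result covers the phase in which this remains true when they may use the loops of the soup that are not longer than themselves.

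\begin{definition}[The threshold $\alpha_*$]\label{def_alphastar}
Let $X,Y$ be walks from $o$, independent of each other and of the soup. Let
\begin{equation}\label{def_U}
U(s):=\frac1{(1+s)^2}\sum_{z\in\Z^4}\prob\left(\begin{array}{c}\text{some cluster of the loops of duration at most $s$}\\ \text{meets both $X[0,s]$ and $z+Y[0,s]$}\end{array}\right).
\end{equation}
Let $\alpha_*(L)$ be the supremum of those $\alpha$ for which $\lim_{s\to\infty}U(s)=0$ in the $(\alpha,L)$-soup.
\end{definition}

\begin{theorem}[Exact one-arm asymptotics]\label{thm_main}
Let $L\ge0$ and $0<\alpha<\alpha_*(L)$. There exists $A=A(\alpha,L)\in(0,\infty)$ such that
\begin{equation}\label{eq_main}
\pi_{\alpha,L}(R)=(A+o(1))\,R^{-2}(\ln R)^{\alpha/(2-\alpha)},\qquad R\to\infty.
\end{equation}
\end{theorem}

\begin{theorem}[Location of the threshold]\label{thm_threshold}
We have $0<\alpha_*(L)\le2$ for every $L\ge0$, and $\lim_{L\to\infty}\alpha_*(L)=2$.
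\end{theorem}

\begin{theorem}[Lower bounds at all intensities]\label{thm_lower}
Let $L\ge0$. There exists $c=c(\alpha,L)>0$ such that for all large $R$ we have
\[
\pi_{\alpha,L}(R)\ge c\,R^{-2}(\ln R)^{\alpha/(2-\alpha)}\quad\text{if }0<\alpha<2,
\qquad
\pi_{\alpha,L}(R)\ge R^{-2+c}\quad\text{if }\alpha>2 .
\]
\end{theorem}

\begin{remark}$ $
\begin{enumerate}[(i)]
\item The proof gives $\pi_{\alpha,L}(R)\sim\frac{2\alpha}{\pi^2}R^{-2}m(R^2)$ for $\alpha<\alpha_*(L)$, where $m(s)$ is the expected capacity of the cluster of $o$ formed by the loops of duration at most $s$.
\item In the same range $U(s)\sim\pi^2/(4(2-\alpha)\ln s)$. The loops thus multiply the chance that two long worms are connected by $2/(2-\alpha)$, whatever the value of $L$.
\item By monotonicity and Theorem \ref{thm_lower}, $R^2\pi_{2,L}(R)$ grows faster than every power of $\ln R$. So the correction can be polylogarithmic throughout the subcritical phase only if the percolation threshold $\alpha_c(L)$ is at most $2$.
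\end{enumerate}
\end{remark}

Theorem \ref{thm_main} implies $\alpha_*(L)\le\alpha_c(L)$. We do not prove the upper bound in \eqref{eq_main} on the whole subcritical phase, and our positive lower bound on $\alpha_*(0)$ is not explicit. The following question remains open.

\begin{question}
Is it true that $\alpha_*(0)=\min\{2,\alpha_c(0)\}$?
\end{question}

\subsection{Related results from the literature}\label{ss_lit}

\subsubsection{Loop percolation on $\Z^4$}
Le Jan and Lemaire \cite{LL} introduced loop clusters. Chang and Sapozhnikov \cite{CS} proved that the phase transition is non-trivial for $d\ge3$. For $d=4$ they proved $\pi_{\alpha,0}(R)\ge cR^{-2}(\ln R)^{\veps}$ with an unspecified $\veps=\veps(\alpha)>0$, by an induction on the expected capacity of the cluster. They left the order of the correction open, see \cite[Section 8]{CS} for their questions.

The closest work to ours is the recent paper of Vogel \cite{V4}, who bounds the correction by powers of the logarithm in a part of the subcritical phase. He notes that his theorem does not give a limiting logarithmic exponent. Theorems \ref{thm_main} and \ref{thm_threshold} give the existence of this exponent, its value and the convergence of the prefactor.

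\subsubsection{Loop percolation in other dimensions}
For $d\ge5$ the one-arm probability has order $R^{2-d}$ below the threshold at which the mean cluster size diverges \cite{CS}. See \cite{V5} for first-order asymptotics and \cite{BDKM} for a comparison of thresholds. For the one-arm exponent of three-dimensional loop soups see \cite{JL,Gao3}. Gao \cite{Gao6} determined the logarithmic correction for the \emph{critical} soup on the metric graph of $\Z^6$. That model is coupled to the Gaussian free field, which plays no role here.

\subsubsection{Worm percolation}
R\'ath and Rokob \cite{RR} showed that for $d\ge5$ certain Poisson clouds of worms, whose length has a barely infinite second moment, percolate at every intensity. They fatten a long worm by shorter ones, scale after scale, so that the gains in capacity multiply. They call this the snowball effect. They then shoot a still longer worm at the fattened set. We follow this plan of \emph{recursive fattening} and \emph{target shooting}. Their argument needs only lower bounds, up to constants. To find an exponent we need two-sided bounds with summable relative errors.

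\subsubsection{Capacity of the range and renormalization}
Asselah, Schapira and Sousi \cite{ASS} proved that a worm of duration $t$ in $\Z^4$ has expected capacity asymptotic to $\frac{\pi^2}{8}t/\ln t$. Like them, we use Le Gall's idea \cite{LG} of cutting a path in two and studying the cross term. The picture of a coupling constant whose reciprocal grows linearly in the number of scales comes from the renormalization group, see \cite{Dup} for intersections of walks. Differentiating in a cutoff in order to derive such flows for percolation is central to the work of Hutchcroft \cite{Hut} on long-range models.

\subsection{Remarks about our methods}\label{ss_methods}

Let $\beta:=4/\pi^2$, so that $P_o(X_t=o)\sim\beta t^{-2}$. The next two calculations are heuristic.

\subsubsection{Fattening by bare loops}
Loops of duration in $[s,s+\mathrm{d}s]$ hit a small set $K$ at rate about $\alpha\beta s^{-2}\capa(K)\dd s$. If each of them contributes capacity $sU(s)$, then
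\begin{equation}\label{heur_m}
\frac{\mathrm{d}\ln m}{\mathrm{d}\ln s}\approx\alpha\beta\,U .
\end{equation}
For a bare loop $U\approx1/(2\beta\ln s)$,which would give $m(s)\approx(\ln s)^{\alpha/2}$.

\subsubsection{Recursive fattening}
However, the loop that we attach has itself been fattened by all shorter loops. Two effects of the same order change $U$ as the scale grows. Two worms may be joined through a new loop (\emph{fattening}). They may also be joined at two distant places, in which case one of the two contacts is wasted (\emph{shielding}). We will find that
\begin{equation}\label{heur_U}
\frac{\mathrm{d}U}{\mathrm{d}\ln s}\approx\alpha\beta\,U^2-2\beta\,U^2 .
\end{equation}
If $\alpha<2$ then $U\approx1/((2-\alpha)\beta\ln s)$, and \eqref{heur_m} yields the exponent $\alpha/(2-\alpha)$. If $\alpha>2$ then $U$ cannot tend to zero, and the snowball grows by a fixed factor on every scale.

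\subsubsection{Further details of the proof}
We treat the durations of the two worms and the maximal duration of the loops as three separate variables. Crude bounds show that the normalized connection probability is nearly constant when each variable changes by a power of $U$. We can therefore cut the paths into many short pieces without overcounting the contacts by much, and the pieces average out. The only smallness that we use is that of $U$, so the argument works for $\alpha$ of order one.

\subsection{Conjectures}\label{ss_conj}

For $\alpha<\alpha_*(L)$ we expect that $o$ and $x$ are in the same cluster with probability of order $|x|^{-4}(\ln|x|)^{2\alpha/(2-\alpha)}$, since both ends grow a snowball.

At $\alpha=2$ the right-hand side of \eqref{heur_U} vanishes, and a term of order $U^3$ should decide. If its coefficient is negative, then we conjecture that for large $L$ and $\alpha$ slightly above $2$ the soup is still subcritical, with a one-arm exponent that depends on $\alpha$.

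\subsection{Structure of the paper}\label{ss_structure}

Section \ref{s_notation} fixes the notation and Section \ref{s_rw} contains the random walk estimates.

\noindent In Section \ref{s_ppp} we prove a priori bounds on the clusters of loops of bounded duration.

\noindent In Section \ref{s_rec} we state Lemma \ref{lemma_key}, the rigorous form of \eqref{heur_m} and \eqref{heur_U}, and deduce the three theorems from it.

\noindent In Section \ref{s_key} we prove Lemma \ref{lemma_key}.

\section{Basic notation}\label{s_notation}

For $x\in\Z^4$, $|x|$ is the Euclidean norm and $x_1$ is the first coordinate. Let $\ball(r):=\{x:|x|\le r\}$. For $t\ge0$ let $\jb t:=1+t$ and $\ell(t):=\ln(2+t)$. If $s\le s'$ then
\begin{equation}\label{ell}
\ell(s')-\ell(s)\le\ln\frac{\jb{s'}}{\jb s},\qquad\text{hence}\qquad\frac{\ell(s')}{\ell(s)}\le C\Big(\frac{\jb{s'}}{\jb s}\Big)^{1/10}.
\end{equation}
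We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, $|\cdot|_p$ for the $\ell^p$ norm of a function on $\Z^4$ and $*$ for convolution. Walks denoted by different letters are independent of each other and of the loops.

\medskip
{\bf Conventions for constants:} $c,C,C'$ are positive and finite and may change at each occurrence, while numbered constants are fixed. They are absolute, except as stated after Definition \ref{def_tame} and in Sections \ref{ss_solve} and \ref{ss_shoot}. The same applies to the constants in $O(\cdot)$.

\section{Preliminary results about random walks and capacity}\label{s_rw}

Let $p_t(x):=P_o(X_t=x)$ and $p(t):=p_t(o)$. Fourier inversion shows that $p(t)$ is decreasing and that for $t\ge1$
\begin{equation}\label{heat}
p(t)=\beta t^{-2}(1+O(1/t)),\qquad 0\le p(t)-p_t(x)\le C|x|^2t^{-3}.
\end{equation}
By Doob's inequality, for each fixed $j$ we have
\begin{equation}\label{doob}
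\sup_{t\ge0}\E\exp\Big(j\jb t^{-1/2}\max_{r\le t}|X_r|\Big)<\infty .
\end{equation}

\subsection{Subadditive functionals of worms and loops}

\begin{definition}[Gauge]
Let $k\in[-1,1]$. A \emph{$k$-gauge} is a non-negative, monotone and subadditive function $\phi$ of the finite subsets of $\Z^4$ with $\phi(x+A)=e^{kx_1}\phi(A)$. A \emph{gauge} is a $0$-gauge.
\end{definition}

\begin{lemma}[Moments of gauges]\label{lemma_gauge}
Let $t>0$. Suppose that each of $\phi,\phi_1,\phi_2,\phi_3$ is a $k$-gauge for some $k$ with $k^2\jb t\le1$. Then for $0\le t_0\le t$ and $1\le j\le3$
\begin{gather}
\E\phi(X[0,t])/\jb t\le C\,\E\phi(X[0,t_0])/\jb{t_0},\label{g_sub}\\
\|\phi(X[0,t])\|_3\le C\,\E\phi(X[0,t]),\label{g_mom}\\
\int\prod_{i\le j}\phi_i(\gamma)\,\lambda_t(\mathrm{d}\gamma)\le C\jb t^{-3}\prod_{i\le j}\E\phi_i(X[0,t]).\label{g_loop}
\end{gather}
\end{lemma}

\begin{proof}
A path from $o$ with $n$ jumps has $\phi\le(1+n)e^n\phi(\{o\})$. This proves \eqref{g_loop} for $t\le2$, since a loop has at least one jump, and it reduces \eqref{g_sub} to the case $t_0\ge1$. In that case cut the worm into $\lceil t/t_0\rceil$ pieces and use \eqref{doob}.

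The Garsia--Neveu inequality \cite[VI.99]{DM} says the following. If $Z$ is a non-negative, increasing, right-continuous adapted process with $Z_{0-}=0$, and $\E[Z_t-Z_{\tau-}\,|\,\mathcal F_\tau]\le\E[\xi\,|\,\mathcal F_\tau]$ for all stopping times $\tau\le t$, then $\|Z_t\|_3\le3\|\xi\|_3$. For $Z_r=\phi(X[0,r])$ we have $Z_t-Z_{\tau-}\le\phi(X[\tau,t])$. By the strong Markov property we may take $\xi=\E Z_t\cdot\max_{r\le t}e^{|kX_r|}$, and \eqref{g_mom} follows.

Finally let $t\ge2$. Under $P_o(\,\cdot\,|X_t=o)$, the first half of the path and the reversed second half both have density at most $p(t/2)/p(t)\le C$ with respect to the free walk. Hence $\phi_i(X[0,t])$ has $L^3$ norm at most $C\,\E\phi_i(X[0,t])$ under this law. H\"older's inequality and \eqref{heat} give \eqref{g_loop}.
\end{proof}

\subsection{Capacity}

For finite $K$ let $T_K:=\inf\{t\ge0:X_t\in K\}$, let $e_K(x):=\frac18\sum_{y\sim x}P_y(T_K=\infty)$ for $x\in K$, and let $\capa(K):=\sum_xe_K(x)$. Let $g$ be the Green function. We use the following facts from \cite[Sections 4.3, 4.6 and 6.5]{LaLi}. Capacity is a gauge, $g(z)\sim2/(\pi^2|z|^2)$ and $P_z(T_K<\infty)=\sum_yg(z-y)e_K(y)$. If $r\ge1$, $K\subseteq\ball(r)$ and $|z|\ge4r$, then $\capa(K)\le Cr^2$ and
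\begin{equation}\label{hit}
P_z(T_K<\infty,\,X_{T_K}=y)=g(z)e_K(y)\big(1+O(r/|z|)\big).
\end{equation}
The \emph{sausage volume} of $K$ is $Q_t(K):=\sum_zP_z(T_K\le t)$.

\begin{lemma}[Sausage volume and capacity]\label{lemma_Q}
The ratio $Q_t(K)/\jb t$ decreases from $|K|$ to $\capa(K)$ as $t$ goes from $0$ to $\infty$. If $r\ge1$ and $K\subseteq\ball(r)$, then
\begin{equation}\label{Q_up}
Q_t(K)\le\big(t+Cr\sqrt t+Cr^2\big)\capa(K).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\sum_zP_z$ is stationary and reversible. Decomposing at the last visit to $K$ before time $t$ gives
\[ Q_t(K)=|K|+\int_0^t\frac18\sum_{x\in K}\sum_{y\sim x}P_y(T_K>s)\dd s . \]
The integrand is at most $|K|$ and decreases to $\capa(K)$, which proves the first claim.

A path that visits $K$ during $[0,t]$ either leaves $K$ forever during this interval or visits it at some later time. Thus, for $\rho\ge4r$,
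\[ Q_t(K)=t\,\capa(K)+\sum_zP_z(T_K\le t)P_z(T_K<\infty)\le(t+C\rho^2)\capa(K)+C\frac{r^2}{\rho^2}Q_t(K), \]
where we treated $|z|\le\rho$ and $|z|>\rho$ separately. Take $\rho^2=C'r(\sqrt t+r)$ with $C'$ large.
\end{proof}

By \cite{ASS}, the first $n$ steps of the walk have expected capacity $(\frac{\pi^2}8+o(1))n/\ln n$. Hence $\E\,\capa(X[0,t])$ is comparable to $\jb t/\ell(t)$. Lemma \ref{lemma_Q}, the Cauchy--Schwarz inequality, \eqref{doob} and \eqref{g_mom} now give a constant $C_0$ such that
\begin{equation}\label{bare}
\frac1{C_0\,\ell(t)}\le\frac{\E Q_t(X[0,t])}{\jb t^2}\le\frac{C_0}{\ell(t)},\qquad t\ge0 .
\end{equation}

\begin{lemma}[Long loops that hit a small target]\label{lemma_target}
Let $R\to\infty$, $1\le r=o(R)$ and $s\le R^2/(\ln R)^4$. Uniformly in non-empty $K\subseteq\ball(r)$, the loops of duration greater than $s$ that meet both $K$ and $\ball(R)^c$ have $\mu$-measure $(2/\pi^2+o(1))\,\capa(K)R^{-2}$.
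\end{lemma}

\begin{proof}
Let $G$ and $G'$ be the restrictions to $K\times K$ of the Green functions of $\Z^4$ and of $\ball(R)$. The loops that meet $K$ have measure $\ln\det G$, and those of them that stay in $\ball(R)$ have measure $\ln\det G'$, see \cite[Chapter 9]{LaLi}. Let $H(x,y)$ be the $P_x$-probability that the first visit to $K$ after leaving $\ball(R)$ is at $y$. Then $G'=(I-H)G$, so the difference of the two measures is $\sum_{j\ge1}\mathrm{Tr}(H^j)/j$. By \eqref{hit} we have $H(x,y)=(2/\pi^2+o(1))R^{-2}e_K(y)$. Since $\capa(K)=o(R^2)$, this proves the claim for $s=0$.

The loops of duration at most $s$ contribute at most
\[ |K|\int_0^s\!\!\int|\gamma|\,\mathbf 1[\mathrm{diam}\,\gamma\ge R/2]\,\lambda_\sigma(\mathrm{d}\gamma)\dd\sigma\le C|K|e^{-cR/\sqrt{\jb s}}=o(R^{-2}), \]
by lattice symmetry and \eqref{g_loop} for $|\gamma|$ and $\max_{x\in\gamma}e^{x_1/\sqrt{\jb s}}$.
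\end{proof}

\section{Point processes of loops with a cutoff}\label{s_ppp}

In Section \ref{ss_F} we introduce the quantities that we will follow through the scales. In Section \ref{ss_russo} we bound their derivatives in the cutoff. In Section \ref{ss_tame} we show that clusters are not much larger than their longest loops as long as $U$ is small.

\subsection{Connection volumes}\label{ss_F}

A \emph{profile} is a measurable function $a:(0,\infty)\to[0,3]$. From now on the soup has intensity $a(\sigma)\mu$. Let $\soup_s$ consist of its loops of duration at most $s$. We call $s$ the \emph{cutoff}. Let $\clu_s(A)$ be the union of the clusters of $\soup_s$ that meet $A$. We write $A\conn_sB$ if $\clu_s(A)$ meets $B$, and $q_s(A,B):=\prob(A\conn_sB)$.

Our events depend only on which traces occur in each of finitely many disjoint ranges of durations. These indicators are independent, so the Harris and BK inequalities \cite[Chapter 2]{Gr} apply. Connections that are made by different clusters occur disjointly. For connections made by the same cluster we use the following version of the tree-graph inequality of \cite{AN}.

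\begin{lemma}[One cluster meeting three sets]\label{lemma_tree}
Let $\nu_s:=\delta_{\{o\}}+\int_0^sa(\sigma)\lambda_\sigma\dd\sigma$. The probability that some cluster of $\soup_s$ meets all of $A_1,A_2,A_3$ is at most
$\sum_x\int\prod_{i=1}^3q_s(x+\gamma,A_i)\,\nu_s(\mathrm{d}\gamma)$.
\end{lemma}

\begin{proof}
The term $\delta_{\{o\}}$ accounts for clusters with one site. Otherwise take a minimal tree of intersecting traces that meets the three sets. It has a member from which three disjoint, possibly empty, chains lead to $A_1,A_2,A_3$. Use the union bound over this trace and the BK inequality.
\end{proof}

\begin{definition}[Connection volume]
For finite sets $A,B$ and $|k|\le1$ let
\[ F^k_s(A,B):=\sum_{z\in\Z^4}e^{kz_1}q_s(A,z+B). \]
A number $t\ge0$ in place of a set means that we insert an independent worm of duration $t$ and take the expectation. We omit $k$ if it is zero. Let
\[ u^k_s(t,t'):=\frac{F^k_s(t,t')}{\jb t\jb{t'}},\qquad U(s):=u_s(s,s),\qquad M(s):=u_s(0,s),\qquad\chi^k(s):=u^k_s(0,0). \]
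\end{definition}

This agrees with \eqref{def_U}. Whenever they are finite, $F^k_s(\cdot,B)$ is a $k$-gauge and $F^k_s(A,\cdot)$ is a $(-k)$-gauge. The function $u^k_s(t,t')$ is symmetric in $t,t'$, even in $k$ and non-decreasing in $s$. Since $F_s(A,t)=\E Q_t(\clu_s(A))$, Lemma \ref{lemma_Q} shows that
\begin{equation}\label{mono}
F_s(A,t)/\jb t\ \text{ and }\ u_s(t,t')\ \text{ are non-increasing in $t$,}\qquad M(s)\ge\capa(\{o\})>0 .
\end{equation}
Also note that the middle term of \eqref{bare} is $u_0(t,t)$.

\subsection{Raising the cutoff}\label{ss_russo}

\begin{lemma}[Derivative in the cutoff]\label{lemma_russo}
Consider the values of $s$ with $k^2\jb s\le1$. The map $s\mapsto\chi^k(s)\in[1,\infty]$ is continuous. While it is finite, $F^k_s(A,B)$ is locally absolutely continuous in $s$, and for almost every $s$
\begin{align}
\partial_sF^k_s(A,B)&=a(s)\int\sum_{x,y}e^{k(y_1-x_1)}\prob\big(x+A\conn_s\gamma,\ y+B\conn_s\gamma,\ x+A\not\conn_sy+B\big)\lambda_s(\mathrm{d}\gamma)\label{russo}\\
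&\le a(s)\int F^k_s(A,\gamma)F^k_s(\gamma,B)\,\lambda_s(\mathrm{d}\gamma)\le C_1\frac{a(s)}{\jb s^{3}}F^k_s(A,s)F^k_s(s,B).\label{russo_up}
\end{align}
Moreover, if $\chi(s)<\infty$ then $\chi^k(s)<\infty$ for all small enough $|k|$.
\end{lemma}

\begin{proof}
Cut a chain of loops of $\soup_{s+h}$ at its loops of duration greater than $s$. By the BK inequality and \eqref{g_loop} for $\sum_{x\in\gamma}e^{\pm kx_1}$,
\begin{equation}\label{branch}
\chi^k(s+h)\le\chi^k(s)\sum_{j\ge0}\big(Ch\chi^k(s)\big)^j .
\end{equation}
This gives right-continuity, and left-continuity follows by monotone convergence.

For the loops inside a finite ball, Russo's formula expresses $\partial_sq_s(A,z+B)$ as the rate at which a new loop creates the connection. A new loop does so exactly when it is connected to both sets while they are not connected to each other. These two connections use different clusters. So the BK inequality and \eqref{g_loop} give \eqref{russo_up}, whose right-hand side is finite when $\chi^k(s)$ is. Letting the ball grow, we obtain \eqref{russo} in integrated form by dominated convergence and translation invariance.

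For the last claim, divide $[0,s]$ into steps of length $h$ with $Ch\chi(s)\le1/4$. If $\chi^k(jh)$ is finite for small $|k|$, then it tends to $\chi(jh)\le\chi(s)$ as $k\to0$. By \eqref{branch}, $\chi^k((j+1)h)$ is then finite for small $|k|$.
\end{proof}

By continuity, $\chi^k$ cannot become infinite without first becoming large. We use this tacitly when we integrate differential inequalities. Averaging \eqref{russo_up} over two worms gives
\begin{equation}\label{basic}
\partial_su^k_s(t,t')\le C_1\frac{a(s)}{\jb s}\,u^k_s(t,s)\,u^k_s(s,t').
\end{equation}
Let $s\le s'$. By \eqref{basic} and \eqref{mono}, $u_{s'}(t,s')\le u_s(t,s)+C_1\int_s^{s'}a(\sigma)u_\sigma(t,\sigma)U(\sigma)\jb\sigma^{-1}\dd\sigma$. Gronwall's inequality yields
\begin{equation}\label{gron}
u_{s'}(t,s')\le u_s(t,s)\exp\Big(C_1\int_s^{s'}\frac{a(\sigma)U(\sigma)}{\jb\sigma}\dd\sigma\Big),\qquad t\ge0 .
\end{equation}
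The case $t=0$ bounds $M(s')/M(s)$. The case $t=s$ bounds $U(s')/U(s)$, because $U(s')\le u_{s'}(s,s')$. In particular
\begin{equation}\label{two}
U(T)\le1/(12C_1)\quad\Longrightarrow\quad U\le2U(T)\ \text{ on }[T,2T].
\end{equation}

\subsection{Tame profiles}\label{ss_tame}

We will measure errors by a slowly decreasing majorant of $U$, namely
\[ W(s):=\frac1{\ell(s)}\sup_{\sigma\le s}\ell(\sigma)U(\sigma). \]
The absolute constant $\veps_0$ in the next definition is chosen in the proof of Lemma \ref{lemma_loc}.

\begin{definition}[Tame profile]\label{def_tame}
Let $0\le T_0\le S$. The profile is \emph{tame} on $[T_0,S]$ if $\chi(S)<\infty$ and $a(\sigma)W(\sigma)\le\veps_0$ for $T_0<\sigma\le S$.
\end{definition}

In statements about tame profiles, constants may depend on $T_0$ and on the restriction of $a$ to $(0,T_0]$, but on nothing else. \emph{If $T_0=0$ then they are absolute.}

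\begin{lemma}[Clusters are localized]\label{lemma_loc}
Let the profile be tame on $[T_0,S]$. There exists $k_0\in(0,1]$ such that for $s\le s'\le S$ and $t,r\ge0$
\begin{gather}
u_{s'}(t,s')\le C\,u_s(t,s)\,(\jb{s'}/\jb s)^{1/10},\label{slow}\\
u^k_s(s,s)\le CW(s)\quad\text{if }|k|\le k_0\jb s^{-1/2},\label{loc_u}\\
\E|\clu_s(o)\setminus\ball(r)|\le C\jb s^3e^{-cr/\sqrt{\jb s}}.\label{loc_pt}
\end{gather}
If in addition $C\le s\le R^2$, then
\begin{equation}\label{loc_box}
\prob\big(\text{a cluster of $\soup_s$ of diameter at least $r$ meets }\ball(R)\big)\le(R^2/s)^2(\ln s)^Ce^{-cr/\sqrt s}.
\end{equation}
\end{lemma}

\begin{proof}
If $C_1\veps_0\le1/10$ then \eqref{slow} follows from \eqref{gron}.

\emph{Proof of \eqref{loc_u}.} The difference $F^k_s(s,s)-F_s(s,s)$ is a sum of connection probabilities with weights $\cosh(kz_1)-1$, so it increases with $s$. By Lemma \ref{lemma_russo} we can therefore choose $k_0$ such that $u^k_s(s,s)\le2U(s)$ for $s\le T_0$ and $|k|\le k_0$. If $T_0=0$ we take $k_0=1$.

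Let $\Gamma\ge2$ be a large absolute constant. We prove \eqref{loc_u} with $C=\Gamma^2$ by induction on the scale. Given $s>T_0$, define $s_0$ by $\jb{s_0}=\max\{\jb{T_0},\jb s/\Gamma^2\}$, and let $f(\sigma):=u^k_\sigma(s_0,s_0)$. We claim that $f(s_0)\le2W(s_0)$. If $s_0=T_0$, this holds by the choice of $k_0$. Otherwise it follows from $\cosh y\le1+\Gamma^{-2}\cosh(\Gamma y)$ and the induction hypothesis for $s_0$ and $\Gamma k$.

By \eqref{basic} and \eqref{g_sub} we have $f'\le C'af^2/\jb\sigma$ on $[s_0,s]$ and $u^k_s(s,s)\le C'f(s)$, with $C'$ absolute. By \eqref{ell} we have $W(s_0)\le5\ln\Gamma\cdot W(\sigma)$ on $[s_0,s]$, hence
\[ f(s_0)\int_{s_0}^s\frac{a(\sigma)}{\jb\sigma}\dd\sigma\le20\,\veps_0(\ln\Gamma)^2 . \]
Choose $\Gamma$ with $20C'\ln\Gamma\le\Gamma^2$, and then $\veps_0\le1/(10C_1)$ with $40C'\veps_0(\ln\Gamma)^2\le1$. Integrating $f'/f^2$ gives $f(s)\le2f(s_0)$. Thus $u^k_s(s,s)\le20C'\ln\Gamma\cdot W(s)\le\Gamma^2W(s)$.

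\emph{Proof of \eqref{loc_pt}.} Let $k=k_0\jb s^{-1/2}$. By \eqref{slow} we have $W(s)\le C\jb s$, so $\chi^k(s)\le F^k_s(s,s)\le C\jb s^3$. Every site outside $\ball(r)$ has a coordinate of absolute value at least $r/2$, and the claim follows by symmetry.

\emph{Proof of \eqref{loc_box}.} Keep the same $k$, and let $B:=\ball(\sqrt s)$ and $s_0:=s/(\ln s)^4$. By \eqref{loc_pt} we have $q_{s_0}(B,z+B)\le Cs^5\exp(-c|z|(\ln s)^2/\sqrt s)$ for $|z|\ge4\sqrt s$. Hence $F^k_{s_0}(B,B)\le Cs^2$. Covering a worm by translates of $B$ and using \eqref{doob}, we also get $F^k_{s_0}(B,t)\le Cs^2$ for $t\le s$.

Let $f(t):=F^k_t(B,t)/t$. By \eqref{russo_up}, \eqref{g_sub} and \eqref{loc_u},
\[ f(t)\le\frac{Cs^2}{s_0}+C\int_{s_0}^ta(\sigma)W(\sigma)f(\sigma)\frac{\mathrm{d}\sigma}\sigma,\qquad s_0\le t\le s . \]
So $f\le s(\ln s)^C$ on $[s_0,s]$. Another application of \eqref{russo_up} gives
\[ F^k_s(B,B)\le Cs^2+C\int_{s_0}^sf(\sigma)^2\frac{\mathrm{d}\sigma}\sigma\le s^2(\ln s)^C . \]
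If $B\conn_sx$, then $B\conn_sz+B$ for all $z\in x+B$. By Markov's inequality, $\clu_s(B)$ contains a site with $x_1\ge\rho$ with probability at most $(\ln s)^Ce^{-k\rho}$. It remains to use symmetry and to cover $\ball(R)$ by $C(R^2/s)^2$ translates of $B$.
\end{proof}

\section{The one-arm probability via multi-scale recursion}\label{s_rec}

In Section \ref{ss_good} we state the induction step. In Section \ref{ss_threshold} we use it to locate $\alpha_*$, and in Section \ref{ss_solve} we solve the recursion below $\alpha_*$. In Section \ref{ss_shoot} we pass from capacity to the one-arm probability.

\subsection{Good scales}\label{ss_good}

\begin{definition}[Good scale]
Given $T_0\ge0$ and $\veps_1>0$, a scale $T\ge T_0$ is \emph{good} if the profile is tame on $[T_0,2T]$ and $\theta:=W(2T)\le\veps_1$. For such $T$ let
\[ \Mbar:=\sup_{\sigma\le2T}M(\sigma),\qquad I:=\beta\int_T^{2T}a(\sigma)\frac{\mathrm{d}\sigma}\sigma . \]
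Let $N$ be the power of two in $[\theta^{-2},2\theta^{-2})$, and let $v:=T/N$ and $w:=T/N^2$.
\end{definition}

\begin{lemma}[Doubling the scale]\label{lemma_key}
There exists a constant $\veps_1>0$ such that for every good scale $T$
\begin{align}
U(2T)&=U(T)+(I-2\beta\ln2)\,U(T)^2+O(\theta^{9/4}),\label{key_U}\\
M(2T)&=M(T)\big(1+I\,U(T)\big)+O(\Mbar\theta^{5/4}),\label{key_M}\\
u_w(0,T)&=M(T)+O(\Mbar\theta^{1/2}).\label{key_w}
\end{align}
\end{lemma}

The convention after Definition \ref{def_tame} also applies to $\veps_1$. We will prove Lemma \ref{lemma_key} in Section \ref{s_key}. In the rest of Section \ref{s_rec} we write $U_n:=U(2^n)$, $M_n:=M(2^n)$ and $\ell_n:=\ell(2^n)$.

\subsection{Location of the threshold}\label{ss_threshold}

In Section \ref{ss_threshold} we take $T_0=0$, so the constants of Lemma \ref{lemma_key} are absolute.

\begin{lemma}[Snowball effect above intensity two]\label{lemma_snow}
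Let $\alpha\in(2,3]$ and $L\ge0$. There exist $\delta>0$ and a profile $a\le\alpha\mathbf 1[\sigma>L]$, tame on $[0,S]$ for all $S$, such that $U_n\ge\delta$ and $M_n\ge2^{\delta n}$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $n_0$ large, with $2^{n_0}\ge L$. Let $a=0$ on $(0,2^{n_0}]$ and let $\theta_0:=U_{n_0}$, which is small by \eqref{bare}. For $n\ge n_0$ define $a$ on $(2^n,2^{n+1}]$ to be $\alpha$ if $U_n\le\theta_0$, and $1$ otherwise.

Suppose that $\theta_0/2\le U_j\le2\theta_0$ for $n_0\le j\le n$ and that $M_{n_0}\le\dots\le M_n$. By \eqref{two} and \eqref{bare} we have $W\le C\theta_0$ on $[2^{n_0},2^{n+1}]$, so $2^n$ is good. By \eqref{key_U}, the difference $U_{n+1}-U_n$ is $O(\theta_0^2)$, and it has the sign of $a-2$ if $\theta_0$ is small enough in terms of $\alpha$. Hence $\theta_0/2\le U_{n+1}\le2\theta_0$.

We have $M\le1$ on $[0,2^{n_0}]$, so \eqref{mono} and \eqref{slow} give $\Mbar\le CM_n$. Now \eqref{key_M} gives $M_{n+1}\ge(1+c\theta_0)M_n$. This closes the induction and proves the lemma.
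\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threshold}]
The function $U$ increases with the intensity, so Lemma \ref{lemma_snow} gives $\alpha_*(L)\le2$.

Fix $\alpha'\in(0,2)$, let $K:=\max\{2C_0,\,2/(\beta(2-\alpha'))\}$ and let $n_0$ be large in terms of $K$. We claim that $U(s)\to0$ for every profile $a\le\alpha'$ that satisfies
\begin{equation}\label{start}
U\le K/\ell\quad\text{and}\quad aW\le\veps_0\qquad\text{on }[0,2^{n_0}].
\end{equation}
Suppose that $n\ge n_0$, $U_n\le K/\ell_n$ and $U\le4K/\ell$ on $[0,2^n]$. By \eqref{two} the last bound extends to $[0,2^{n+1}]$. So $W\le4K/\ell$ on this interval, and $2^n$ is good. The map $x\mapsto x-(2-\alpha')\beta\ln2\cdot x^2$ is increasing near zero, thus \eqref{key_U} gives
\[ U_{n+1}\le\frac K{\ell_n}-\frac{2K\ln2}{\ell_n^2}+C\Big(\frac K{\ell_n}\Big)^{9/4}\le\frac K{\ell_n}-\frac{K\ln2}{\ell_n^2}\le\frac K{\ell_{n+1}} . \]
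The claim follows by induction.

If $L\ge2^{n_0}$, then \eqref{start} holds for the $(\alpha',L)$-soup by \eqref{bare}. Hence $\alpha_*(L)\to2$.

Finally take $\alpha'=1$, any $L$ and a very small $\alpha$. Since $U(0)=1$, \eqref{gron} gives $U\le2$ on $[0,2^{n_0}]$. On this interval $aW\le2\alpha$, while \eqref{basic} and \eqref{bare} give $U\le C_0/\ell+4C_1\alpha\ln\jb{2^{n_0}}$. So \eqref{start} holds, and $\alpha_*(L)>0$.
\end{proof}

\subsection{Solving the recursion}\label{ss_solve}

In Sections \ref{ss_solve} and \ref{ss_shoot} constants may depend on $\alpha$ and $L$. Let $\kappa:=\alpha/(2-\alpha)$ and recall that $m(s)=\E\,\capa(\clu_s(o))$.

\begin{proposition}[Growth of the capacity]\label{prop_m}
Let $0<\alpha<\alpha_*(L)$. There exists $A'\in(0,\infty)$ such that in the $(\alpha,L)$-soup, as $s\to\infty$,
\[ U(s)\sim\frac1{(2-\alpha)\beta\ln s},\qquad M(s)\sim m(s)\sim A'(\ln s)^\kappa . \]
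\end{proposition}

\begin{proof}
We have $\alpha<2$ and $U(s)\to0$. Hence $\chi$ is everywhere finite and $W(s)\to0$. Fix $T_0$ such that $\alpha W\le\veps_0$ beyond $T_0$. Then all large scales are good.

\emph{Step 1: $W\le C/\ell$.} Let $V_n:=\ell_nU_n$ and $V_n^*:=\max_{0\le j\le n}V_j$. By \eqref{slow} we have $W(2^{n+1})\le CV_n^*/\ell_n$. Let $n$ be large, so that $V_{n+1}\le2V_n$ by \eqref{gron}. If $V_n\le V_n^*/2$, then $V_{n+1}\le V_n^*$. Otherwise $W(2^{n+1})\le CU_n$, so \eqref{key_U} gives $U_{n+1}\le U_n(1-cU_n)$ and
\[ V_{n+1}\le V_n(1+C/n)(1-cV_n/n). \]
This is at most $V_n$ if $V_n\ge C'$. In all cases $V_{n+1}\le\max\{V_n^*,2C'\}$, so $V_n^*$ is bounded.

\emph{Step 2: asymptotics of $U$.} By Step 1 and \eqref{bare}, both $U_n$ and $W(2^{n+1})$ are comparable to $1/n$. Thus \eqref{key_U} gives $1/U_{n+1}=1/U_n+(2-\alpha)\beta\ln2+O(n^{-1/4})$, and
\begin{equation}\label{Un}
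U_n=\frac1{(2-\alpha)\beta\,n\ln2}+O(n^{-5/4}).
\end{equation}

\emph{Step 3: asymptotics of $M$.} Let $M_n^*:=\max_{0\le j\le n}M_j$. By \eqref{key_M}, \eqref{slow} and \eqref{Un},
\[ M_{n+1}=M_n(1+\kappa/n)+O(n^{-5/4}M_n^*). \]
Choose $n_1$ so that the errors from $n_1$ up to any $n$ add up to at most $M_n^*/2$. If the maximum $M_n^*$ is attained at an index $j\ge n_1$, then $M_n\ge M_n^*/2$. Otherwise $M_n^*\le M^*_{n_1}\le CM_n$ by \eqref{mono}. Therefore $M_{n+1}/M_n=1+\kappa/n+O(n^{-5/4})$, and $M_n/n^\kappa$ has a positive finite limit. By \eqref{gron}, the asymptotics of $U$ and $M$ extend from the dyadic scales to all $s$.

\emph{Step 4: from $M$ to $m$.} For large $T$, the scale $w$ is comparable to $T/(\ln T)^4$. Let $r:=C'\sqrt w\ln T$, with $C'$ so large that $\E|\clu_w(o)\setminus\ball(r)|\to0$ by \eqref{loc_pt}. Then $r^2=o(T)$. We apply Lemma \ref{lemma_Q} to the parts of $\clu_w(o)$ inside and outside $\ball(r)$ and obtain
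\[ m(w)\le u_w(0,T)\le(1+o(1))\,m(w). \]
By \eqref{key_w}, $m(w)\sim A'(\ln T)^\kappa$. Since $\ln w\sim\ln T$ and $m$ is monotone, the proof is complete.
\end{proof}

\subsection{Target shooting with one long loop}\label{ss_shoot}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let
\[ s_1:=R^2(\ln R)^{-10},\qquad s_2:=R^2(\ln R)^{-1/5},\qquad r:=R(\ln R)^{-1/20},\qquad K:=\clu_{s_1}(o). \]
By \eqref{loc_pt}, both $\prob(K\not\subseteq\ball(r))$ and $\E[\,|K|;\,K\not\subseteq\ball(r)]$ are $o(R^{-2})$. Let $G_\rho$ be the event that $K\subseteq\ball(r)$ and some loop of duration greater than $s_1$ meets both $K$ and $\ball(\rho)^c$. These loops are independent of $K$. By Lemma \ref{lemma_target} and Proposition \ref{prop_m},
\begin{equation}\label{shoot}
\prob(G_R)\sim\prob(G_{R-r})\sim\frac{2\alpha}{\pi^2}\,\frac{m(s_1)}{R^2}\sim\frac{2\alpha}{\pi^2}\,\frac{A'(2\ln R)^\kappa}{R^2}.
\end{equation}
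The event $G_R$ implies the one-arm event. It remains to bound the probability $\pi'$ that the one-arm event occurs, $K\subseteq\ball(r)$ and $G_{R-r}$ fails.

On this event take a shortest chain of loops from $o$ to $\ball(R)^c$. It contains a loop of duration greater than $s_1$. The first such loop meets $K$, so it lies in $\ball(R-r)$. There are two possibilities for the rest of the chain. If it contains a loop of duration greater than $s_2$, then it connects our loop to such a loop in $\soup_{s_2}$. If not, then it witnesses the event $E$ that a cluster of $\soup_{s_2}$ of diameter at least $r$ meets $\ball(R)$.

By \eqref{loc_box} we have $\prob(E)\le\exp(-c(\ln R)^{1/20})$. By \eqref{g_loop} and \eqref{mono}, the probability that a given set $\gamma$ is connected in $\soup_{s_2}$ to a loop of duration greater than $s_2$ is at most
\[ C\int_{s_2}^\infty\sigma^{-3}F_{s_2}(\gamma,\sigma)\dd\sigma\le Cs_2^{-2}F_{s_2}(\gamma,s_2). \]
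The union bound over the first long loop and the BK inequality give
\[ \pi'\le C\int_{s_1}^\infty\!\!\int F_{s_1}(0,\gamma)\min\big\{1,\ \prob(E)+s_2^{-2}F_{s_2}(\gamma,s_2)\big\}\,\lambda_\sigma(\mathrm{d}\gamma)\dd\sigma . \]
For $\sigma\ge s_1$ we have $u_{s_1}(0,\sigma)\le M(s_1)$, and $u_{s_2}(\sigma,s_2)\le u_{s_2}(s_1,s_2)\le C/\ln R$ by \eqref{gron}. We use \eqref{g_loop}, and bound the minimum by $1$ when $\sigma>R^2\ln R$. This gives
\[ \pi'\le CM(s_1)\Big(\frac{\prob(E)}{s_1}+\frac{\ln\ln R}{s_2\ln R}+\frac1{R^2\ln R}\Big)=o\big(R^{-2}(\ln R)^\kappa\big). \]
Together with \eqref{shoot}, this proves \eqref{eq_main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
If $\alpha<2$, choose $L'\ge L$ with $\alpha<\alpha_*(L')$ and apply Theorem \ref{thm_main} to $\pi_{\alpha,L'}\le\pi_{\alpha,L}$.

If $\alpha>2$, we may assume $\alpha\le3$. Let $T$ be the largest power of two not exceeding $R^2/(\ln R)^4$. Thin the loops of duration at most $T$ to the profile of Lemma \ref{lemma_snow}. Let $K:=\clu_T(o)\cap\ball(r)$, where $r:=C'\sqrt T\ln T=o(R)$ and $C'$ is large. By \eqref{loc_pt} and Lemma \ref{lemma_Q},
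\[ T^\delta\le M(T)\le1+C(\ln T)^2\,\E\,\capa(K). \]
Lemma \ref{lemma_target} gives $\pi_{\alpha,L}(R)\ge cR^{-2}\,\E\,\capa(K)\ge R^{-2+\delta}$ for large $R$.
\end{proof}

\section{Doubling the scale: fattening against shielding}\label{s_key}

The goal of Section \ref{s_key} is to prove Lemma \ref{lemma_key}. In Section \ref{ss_three} we reduce it to three lemmas. After some crude bounds in Section \ref{ss_crude}, we prove these lemmas in Sections \ref{ss_flat}, \ref{ss_shield} and \ref{ss_fat}.

Fix a good scale $T$, with $\veps_1$ sufficiently small, and let $\Lambda:=\ln(1/\theta)$. Then $\ln(2T/w)\le C\Lambda$ and $\theta\Lambda$ is small. Since $U(0)=1$, we have $\theta\ge\ln2/\ell(2T)$. Hence $w\ge\sqrt T$, and so
\begin{equation}\label{window}
U\le W\le C\theta\quad\text{on }[w,2T].
\end{equation}
It also follows that $1/w$ is smaller than any fixed power of $\theta$. For $t\ge w$ we may therefore replace $\jb t$ by $t$, and $p(t)$ by $\beta t^{-2}$, within the errors below. We do so without comment.

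\subsection{Reduction to three lemmas}\label{ss_three}

In order to treat $U$ and $M$ together, we define a reference value $\hat u_t$ and a bound $\bar u_t\ge c\,\hat u_t$ by
\[ (\hat u_0,\bar u_0):=(M(T),\Mbar),\qquad(\hat u_t,\bar u_t):=(U(T),\theta)\quad\text{for }t\in[w,2T]. \]
Let $X^-,X^+$ be independent walks from $x$. Rooting a worm of duration $2t$ at its midpoint and using inclusion--exclusion, we see that the loss due to shielding is
\begin{equation}\label{def_D}
D_s(t,t'):=2F_s(t,t')-F_s(2t,t')=\sum_x\prob\big(X^-[0,t]\conn_sY[0,t'],\ X^+[0,t]\conn_sY[0,t']\big).
\end{equation}
We will compare it with
\begin{equation}\label{def_J}
J(t,t'):=\beta\int_{[0,t]^2\times[0,t']^2}\frac{\mathrm{d}r_1\dd r_2\dd r_3\dd r_4}{(r_1+r_2+|r_3-r_4|)^2}\le Ctt'.
\end{equation}

\begin{lemma}[Flatness]\label{lemma_flat}
If $t\in\{0\}\cup[v,2T]$, $t'\in[v,2T]$ and $s\in[w,2T]$, then
\[ u_s(t,t')=\hat u_t+O(\bar u_t\theta\Lambda). \]
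\end{lemma}

\begin{lemma}[Shielding]\label{lemma_shield}
We have $0\le D_{2T}(T,0)\le C\Mbar T\theta^2\Lambda$, and for $t'\in\{T,2T\}$
\[ D_{2T}(T,t')=U(T)^2J(T,t')+O(T^2\theta^{5/2}\Lambda). \]
\end{lemma}

\begin{lemma}[Fattening]\label{lemma_fat}
For $t\in\{0,T\}$ we have
\[ u_{2T}(t,T)-u_T(t,T)=I\,\hat u_t\,U(T)+O(\bar u_t\theta^{5/4}). \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma_key}]
Lemma \ref{lemma_flat} gives \eqref{key_w}. For the other two claims we first raise the cutoff and then double the worms one after the other. Up to negligible errors,
\[ M(2T)=u_{2T}(0,T)-\frac{D_{2T}(T,0)}{2T},\qquad U(2T)=u_{2T}(T,T)-\frac{D_{2T}(T,T)}{2T^2}-\frac{D_{2T}(T,2T)}{4T^2}. \]
By Lemmas \ref{lemma_shield} and \ref{lemma_fat}, it only remains to check that
\begin{equation}\label{J_id}
\frac{J(T,T)}{2T^2}+\frac{J(T,2T)}{4T^2}=2\beta\ln2 .
\end{equation}
Let $\psi(x):=(1-x)_+$. In the variables $x=r_1+r_2$ and $y=|r_3-r_4|$ we have
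\[ \frac{J(t,t')}{2tt'}=2\beta\int_0^\infty\!\!\int_0^\infty\Big(\psi\big(\tfrac x{2t}\big)-\psi\big(\tfrac xt\big)\Big)\psi\big(\tfrac y{t'}\big)\frac{\mathrm{d}x\dd y}{(x+y)^2}. \]
Exchanging $x$ and $y$ in the second term of \eqref{J_id} and scaling out $T$, its left-hand side becomes
\[ 2\beta\int_0^\infty\!\!\int_0^\infty\Big(\psi\big(\tfrac x2\big)\psi\big(\tfrac y2\big)-\psi(x)\psi(y)\Big)\frac{\mathrm{d}x\dd y}{(x+y)^2}. \]
Put $(x,y)=(\rho\xi,\rho(1-\xi))$. For each $\xi\in(0,1)$ the integral over $\rho$ is a Frullani integral with value $\ln2$.
\end{proof}

\subsection{Crude bounds}\label{ss_crude}

\begin{lemma}[Short worms against long ones]\label{lemma_crude}
Let $\omega(\sigma):=\max\{1,\jb w/\jb\sigma\}^{1/5}$. If $\sigma,s\in[0,2T]$ and $t\in\{0\}\cup[w,2T]$, then
\begin{equation}\label{crude}
u_s(\sigma,t)\le C\bar u_t\,\omega(\sigma).
\end{equation}
If $s\in[w,2T]$ and $t_1,t_2,t_3\in\{0\}\cup[w,2T]$, then
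\begin{equation}\label{triple}
\int\prod_{i=1}^3F_s(\gamma,t_i)\,\nu_s(\mathrm{d}\gamma)\le Cs\prod_{i=1}^3\jb{t_i}\bar u_{t_i}.
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity it is enough to prove \eqref{crude} for $s=2T$, $\sigma\le w$ and $t\in\{0,w\}$. By \eqref{slow} and \eqref{ell},
\[ u_r(\sigma,r)\le CW(r)(\jb r/\jb\sigma)^{1/5},\qquad\sigma\le r\le w . \]
Starting from $r=w$ and using \eqref{gron} and \eqref{window}, we get $u_r(\sigma,r)\le C\theta\omega(\sigma)$ for $w\le r\le2T$. Now \eqref{basic} and $aW\le C$ give
\begin{align*}
u_{2T}(\sigma,w)&\le u_w(\sigma,w)+C\int_w^{2T}u_r(\sigma,r)u_r(r,w)\frac{\mathrm{d}r}r\le C\theta\omega(\sigma)(1+\theta\Lambda),\\
u_{2T}(\sigma,0)&\le M(\sigma)+C\Mbar\int_\sigma^{2T}a(r)u_r(\sigma,r)\frac{\mathrm{d}r}{\jb r}\le C\Mbar\omega(\sigma)(1+\theta\Lambda).
\end{align*}
This proves \eqref{crude}. Then \eqref{triple} follows from \eqref{g_loop} and $\omega(0)^3+\int_0^s\omega(\sigma)^3\dd\sigma\le Cs$.
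\end{proof}

\subsection{Upper bound on shielding, and flatness}\label{ss_flat}

\begin{lemma}[Cutting both worms into pieces]\label{lemma_Dup}
Let $b\in\{w,v\}$ and $s\in[w,2T]$. Let $t\in[2b,T]$ and $t'\in[0,2T]$ be integer multiples of $b$. Then
\begin{equation}\label{D_up}
D_s(t,t')\le u_s(b,b)^2J(t,t')+C\jb{t'}\bar u_{t'}\,(b+s\theta^2\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
For a finite set $A$ let
\[ f_A(z):=\E q_s(z+X[0,b],A),\qquad h_A(x):=\E q_s(x+X[b,t],A). \]
Then $|f_A|_1=F_s(A,b)$ and $h_A\le\sum_ip_{ib}*f_A$. Here and below $i,i'$ range over $1,\dots,t/b-1$.

In \eqref{def_D}, the cases where $X^-[0,b]$ or $X^+[0,b]$ is connected to $Y[0,t']$ contribute at most $2F_s(b,t')\le C\jb{t'}\bar u_{t'}b$. In the remaining cases both $X^-[b,t]$ and $X^+[b,t]$ are connected to $Y[0,t']$, either by one cluster or by two different ones.

\emph{One cluster.} By Lemma \ref{lemma_tree} the contribution is at most $\int F_s(\gamma,t')\,|h_\gamma|_2^2\,\nu_s(\mathrm{d}\gamma)$. We have
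\[ |h_\gamma|_2^2\le|f_\gamma|_1^2\sum_{i,i'}p((i+i')b)\le Cb^{-2}\Lambda\,F_s(\gamma,b)^2 . \]
So \eqref{triple} bounds the contribution by $C\jb{t'}\bar u_{t'}s\theta^2\Lambda$.

\emph{Two clusters.} This is impossible if $t'=0$. Otherwise the BK inequality bounds the contribution by $\E|h_{Y[0,t']}|_2^2$. Let $f_j:=f_{Y[jb,(j+1)b]}$ for $0\le j<t'/b$. Then
\[ \E|h_{Y[0,t']}|_2^2\le\sum_{i,i',j,j'}\E\sum_{z,z'}f_j(z)\,p_{(i+i')b}(z-z')\,f_{j'}(z'). \]
By \eqref{g_mom}, a term with $j=j'$ is at most $CF_s(b,b)^2p((i+i')b)$. These terms add up to at most $C\theta^2bt'\Lambda$.

If $j\ne j'$, then the shapes of the two pieces and the increment of $Y$ between them are independent. Averaging over this increment first, we see that the term is at most
\[ F_s(b,b)^2\,p(nb),\qquad n:=i+i'+|j-j'|-1 . \]
Consider the cell $[(i-1)b,ib]\times[(i'-1)b,i'b]\times[jb,(j+1)b]\times[j'b,(j'+1)b]$. On it $r_1+r_2+|r_3-r_4|\le(n+2)b$. So $b^4p(nb)$ exceeds the contribution of this cell to $J(t,t')$ by at most $Cb^2n^{-3}$. These errors add up to at most $Cbt'\Lambda$. Altogether the contribution is at most $u_s(b,b)^2J(t,t')+C\theta^2bt'\Lambda$, and \eqref{D_up} follows.
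\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_flat}]
Apply \eqref{D_up} with $b=s=w$, $t\in\{v,2v,4v,\dots,T\}$ and $t'\in\{0,v,2T\}$. By \eqref{crude} and \eqref{def_J},
\[ u_w(t,t')-u_w(2t,t')\le C\theta^2\mathbf 1[t'>0]+C\bar u_{t'}\,w/t . \]
We sum over $t$ and use $w/v\le\theta^2$ and the symmetry of $u_w$. This gives
\[ u_w(v,v)-u_w(2T,2T)\le C\theta^2\Lambda,\qquad u_w(0,v)-u_w(0,2T)\le C\Mbar\theta^2 . \]
By \eqref{basic} and \eqref{crude} we also have $u_{2T}(t,v)-u_w(t,v)\le C\bar u_t\theta\Lambda$ for $t\in\{0,v\}$. For $t\ge v$, both $u_s(t,t')$ and $\hat u_t$ lie between $u_w(2T,2T)$ and $u_{2T}(v,v)$. For $t=0$ they lie between $u_w(0,2T)$ and $u_{2T}(0,v)$. The lemma follows.
\end{proof}

\subsection{Lower bound on shielding}\label{ss_shield}

Let $\tau:=T/\lceil\theta^{-1/2}\rceil$. Note that $v/\tau\le C\theta^{3/2}$.

\begin{proof}[Proof of Lemma \ref{lemma_shield}]
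The upper bounds follow from \eqref{D_up} with $b=v$ and Lemma \ref{lemma_flat}. For the lower bound let $t'\in\{T,2T\}$. Given $Y$, define
\[ h(x):=\E\big[q_v(x+X[0,T],Y[0,t'])\,\big|\,Y\big],\qquad H(x):=\int_\tau^T\!\!\int_0^{t'}p_{r}(x-Y_{r'})\dd r'\dd r . \]
The idea is that $h$ is close to $U(T)H$. We lower the cutoff to $v$ in \eqref{def_D} and apply Jensen's inequality to the average over the loops. This gives
\begin{equation}\label{test}
D_{2T}(T,t')\ge\E|h|_2^2\ge2U(T)\,\E\sum_xh(x)H(x)-U(T)^2\,\E|H|_2^2 .
\end{equation}
By the Chapman--Kolmogorov equations, $\E|H|_2^2\le(1+C/\tau)J(T,t')$. So it is enough to show that
\begin{equation}\label{want}
\E\sum_xh(x)H(x)\ge U(T)J(T,t')-CT^2\theta^{3/2}\Lambda .
\end{equation}

Define $f_j$ as in the proof of Lemma \ref{lemma_Dup}, with $b=s=v$, and let $\tilde h:=\sum_{i=0}^{N-1}\sum_jp_{iv}*f_j$. Then $\tilde h\ge h$, and by Lemma \ref{lemma_flat}
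\[ \E|\tilde h-h|_1=N\frac{t'}vF_v(v,v)-F_v(T,t')\le CT^2\theta^2\Lambda . \]
Since $H\le CT/\tau\le C\theta^{-1/2}$, we may replace $h$ by $\tilde h$ in \eqref{want}. Now
\begin{equation}\label{hH}
\E\sum_x\tilde h(x)H(x)=\sum_{i,j}\int_\tau^T\!\!\int_0^{t'}\E\sum_zf_j(z)\,p_{iv+r}(z-Y_{r'})\dd r'\dd r .
\end{equation}
We discard the times $r'\in[jv,(j+1)v]$. For any other $r'$ let $d$ be its distance from this interval, and let $y$ be the position of $Y$ at the nearer endpoint. The increment $Y_{r'}-y$ is independent of the function $f_j(y+\cdot)$. So the integrand equals $\E\sum_zf_j(z)p_{iv+r+d}(z-y)$.

By \eqref{loc_u}, \eqref{window} and reversibility we have $\E\sum_z|z-y|^2f_j(z)\le Cv^3\theta$. By \eqref{heat}, $r\ge\tau$ and Lemma \ref{lemma_flat}, the integrand is therefore at least
\[ p(iv+r+d)\big(F_v(v,v)-Cv^3\theta/\tau\big)_+\ge v^2\,p(iv+r+d)\,\big(U(T)-C\theta^2\Lambda\big)_+ . \]
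Since $p$ is decreasing, the sum and integral of $v^2p(iv+r+d)$ in \eqref{hH} is at least the part of the integral \eqref{def_J} for $J(T,t')$ on which $r_2\ge\tau$ and $|r_3-r_4|>v$. The remaining part of that integral is at most $CT\tau\Lambda$. This proves \eqref{want}.
\end{proof}

\subsection{Fattening by the loops of one scale}\label{ss_fat}

\begin{proof}[Proof of Lemma \ref{lemma_fat}]
Fix $\sigma\in[T,2T]$ and $t\in\{0,T\}$. All connections in this proof have cutoff $\sigma$, which we drop from $q$ and $F$. Write the expectation of \eqref{russo} with $A=X[0,t]$, $B=Y[0,T]$ and $k=0$ as $a(\sigma)\Pi$. It is enough to show that
\begin{equation}\label{Pi}
\Pi=\frac\beta\sigma\jb t\,T\,\hat u_tU(T)+O(\jb t\bar u_t\theta^{5/4}).
\end{equation}
Let $\Pi_0:=\int F(\gamma,t)F(\gamma,T)\,\lambda_\sigma(\mathrm{d}\gamma)$. Then $\Pi\le\Pi_0$ by \eqref{russo_up}. By the Harris inequality, $\Pi_0-\Pi$ is at most the contribution of the event that $x+A$, $y+B$ and $\gamma$ are pairwise connected. On this event either one cluster meets all three sets, or the three connections are made by three different clusters. We call the two contributions $\Pi_1$ and $\Pi_3$.

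\emph{Step 1: one cluster.} By Lemma \ref{lemma_tree}, \eqref{g_loop} and \eqref{triple},
\[ \Pi_1\le CT^{-3}\int F(\gamma',t)F(\gamma',T)F(\gamma',\sigma)\,\nu_\sigma(\mathrm{d}\gamma')\le C\jb t\bar u_t\theta^2 . \]

\emph{Step 2: three clusters.} If $t=0$ then $\Pi_3=0$, because a site lies in only one cluster. Let $t=T$ and cut $A$ into $T/\tau$ pieces $A_i$ of duration $\tau$. By the BK inequality, $\Pi_3\le\sum_{i,j}\Pi_{ij}$, where
\[ \Pi_{ij}:=\E\int\sum_{x,y}q(x+A_i,\gamma)\,q(\gamma,y+B)\,q(y+B,x+A_j)\,\lambda_\sigma(\mathrm{d}\gamma). \]
If $|i-j|\le1$, we bound the middle factor by $1$. Then \eqref{g_loop}, \eqref{g_mom} and \eqref{crude} give
\[ \Pi_{ij}\le CT^{-3}\,\E\big[F(A_i,\sigma)F(A_j,T)\big]\le CT^{-1}\tau^2\theta^2 . \]
Now let $n:=|i-j|-1\ge1$. The increment of $X$ between the two pieces is independent of their shapes, and it takes each value with probability at most $C(n\tau)^{-2}$. At this cost we may sum over the positions of $A_i$ and $A_j$ separately. The same three estimates give
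\begin{align*}
\Pi_{ij}&\le\frac C{(n\tau)^2}\,\E\int F(\gamma,\tau)F(\gamma,B)F(B,\tau)\,\lambda_\sigma(\mathrm{d}\gamma)\\
&\le\frac C{(n\tau)^2T^3}\,F(\sigma,\tau)\,\E\big[F(B,\sigma)F(B,\tau)\big]\le\frac{CT\theta^3}{n^2}.
\end{align*}
Summing over $i$ and $j$, we get $\Pi_3\le C\tau\theta^2+CT^2\theta^3/\tau\le CT\theta^{5/2}$.

\emph{Step 3: the main term.} Let $\phi:=F(\cdot,t)/\jb t$ and $\rho\in[T/2,2T]$. By subadditivity, $\phi(X[0,\rho])$ is at most a sum of $\lceil\rho/v\rceil$ independent copies of $\phi(X[0,v])$. By Lemma \ref{lemma_flat} and \eqref{g_mom}, each copy has mean $v(\hat u_t+O(\bar u_t\theta\Lambda))$ and variance at most $C(v\bar u_t)^2$. Since $v/T\le\theta^2$, we obtain the first of the two bounds
\begin{equation}\label{lln}
\big\|(\phi(X[0,\rho])-\rho\hat u_t)_+\big\|_2\le CT\bar u_t\theta\Lambda,\qquad\big\|(\rho\hat u_t-\phi(X[0,\rho]))_+\big\|_1\le CT\bar u_t\theta\Lambda .
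\end{equation}
The second follows from the first, because $\E\phi(X[0,\rho])=\rho\hat u_t+O(T\bar u_t\theta\Lambda)$ by Lemma \ref{lemma_flat}.

Let $\gamma$ have the law of $X[0,\sigma]$ given $X_\sigma=o$. The two halves of this bridge have bounded densities with respect to the free walk. Its initial part of duration $(1-\veps)\sigma$ has density at most $C\veps^{-2}$. We apply the first bound of \eqref{lln} to the halves, and the second to the initial part with $\veps=\theta^{1/3}$. This gives
\begin{equation}\label{lln_br}
\big\|(\phi(\gamma)-\sigma\hat u_t)_+\big\|_2\le CT\bar u_t\theta\Lambda,\qquad\big\|(\sigma\hat u_t-\phi(\gamma))_+\big\|_1\le CT\bar u_t\theta^{1/3}\Lambda .
\end{equation}
In particular these bounds hold for $\phi':=F(\cdot,T)/\jb T$, with $t=T$. We bound $\E[\phi(\gamma)\phi'(\gamma)]$ from above by the Cauchy--Schwarz inequality. From below we use that $xx'\ge yy'-y'(y-x)_+-y(y'-x')_+$ for non-negative numbers. By \eqref{lln_br} the result is
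\[ \E[\phi(\gamma)\phi'(\gamma)]=\sigma^2\big(\hat u_tU(T)+O(\bar u_t\theta^{4/3}\Lambda)\big). \]
The measure $\lambda_\sigma$ is $p(\sigma)/\sigma$ times the law of $\gamma$, except for the mass $e^{-\sigma}/\sigma$ of the constant path, whose contribution is negligible by \eqref{crude}. Hence $\Pi_0$ has the asymptotics claimed in \eqref{Pi}. By Steps 1 and 2, so does $\Pi$. Dividing by $\jb t\jb T$ and integrating $a(\sigma)\Pi$ over $[T,2T]$ completes the proof.
\end{proof}

\end{document}
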